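\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\J}{\mathcal J}
\newcommand{\Jo}{\mathring{\mathcal J}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Well-posedness of conformal gravity and of nondegenerate higher derivative gravity in every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kami\'nski used the ambient metric to prove that the vanishing of the Fefferman--Graham obstruction tensor is a well-posed equation for smooth data. We show that every conformal gravity whose linearization at flat space is nonzero has a well-posed Cauchy problem, in every even dimension $d\ge4$. The same holds for every polynomial gravitational equation, of any order and in any dimension $d\geq4$, whose highest terms are nondegenerate in spin two and in spin zero. The nonlinear terms are arbitrary, provided that they contain no more derivatives in total than the leading linear ones. We obtain existence, uniqueness, finite speed of propagation and continuous dependence in Sobolev norms. The characteristics are multiple, and the required conditions on the lower order terms are deduced from Lorentz invariance by counting boost weights. An example shows that the bound on the number of derivatives cannot be dropped.
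\end{abstract}

\section{Higher order field equations}

Equations of order higher than two enter General Relativity in two ways. They are a tool for studying Einstein metrics: Anderson \cite{Anderson} and Anderson and Chru\'sciel \cite{AC} approached Friedrich's stability theorem for de Sitter space \cite{Friedrich} in higher even dimensions through the equation $H_{\mu\nu}=0$, where $H$ is the Fefferman--Graham obstruction tensor \cite{FG}. They also define theories of their own, such as quadratic gravity \cite{Stelle}, its super-renormalizable extensions \cite{ALS} and six-dimensional conformal gravity \cite{LPP}.

Each of these equations has the form $E_{\mu\nu}(g)=0$, where $g$ is a Lorentzian metric in dimension $d\ge4$ and $E$ is a symmetric tensor with two properties.
\begin{enumerate}
\item It is \emph{natural}: it is a linear combination, with constant coefficients, of contractions of the metric, its inverse, the tensors $\nabla^j\Rm$ and possibly the volume form. We give $\nabla^j\Rm$ the \emph{weight} $j+2$. The weight of a monomial is the sum of the weights of its factors, that is, its total number of derivatives.
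\item It satisfies $\nabla^\mu E_{\mu\nu}=0$ for every metric. This is automatic if $E$ comes from a Lagrangian, but no Lagrangian is needed below.
\end{enumerate}
We call $E$ a \emph{conformal gravity} if in addition
\begin{enumerate}
\item[3.] $d$ is even, $\tr E=0$ and $E(e^{2\omega}g)=e^{(2-d)\omega}E(g)$ for all functions $\omega$.
\end{enumerate}

Let $J=R/(2d-2)$, let $P=(\Ric-Jg)/(d-2)$ be the Schouten tensor, and write $\nabla^2$ for the Hessian. If all monomials of $E$ have weight at most $2m+2$, with $m\ge1$, then there are constants $a,b$ such that
\begin{equation}\label{eq:E}
E=a\left(\Box^mP-\nabla^2\Box^{m-1}J\right)+b\left(\nabla^2-g\Box\right)\Box^{m-1}J+\ldots
\end{equation}
The dots denote \emph{subordinate} terms: those of weight less than $2m+2$, and those of weight $2m+2$ that are at least quadratic in the curvature. Indeed, up to such terms $E$ is determined by its symbol of order $2m+2$. At a timelike covector $\xi$ this symbol annihilates gauge perturbations and takes values orthogonal to $\xi$. It is thus an $SO(d-1)$-equivariant endomorphism of $S^2\xi^\perp$, and is given by two numbers. They are nonzero multiples of $a$ on the trace-free part (spin two) and of $b$ on the trace part (spin zero).

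We call $E$ \emph{nondegenerate} if $ab\ne0$. For a Lagrangian
\begin{equation}\label{eq:L}
\alpha R_{\mu\nu}\Box^{m-1}R^{\mu\nu}+\beta R\,\Box^{m-1}R+\ldots,
\end{equation}
where the remaining terms have lower weight, or have weight $2m+2$ and are at least cubic, this means $\alpha\ne0$ and $d\alpha+4(d-1)\beta\ne0$. A conformal gravity has weight exactly $d=2m+2$ and has $b=0$. Its linearization at flat space is nonzero precisely when $a\neq0$, as is the case for the obstruction tensor \cite{GH}.

The characteristics of these equations lie on the light cone and are multiple. Weak hyperbolicity is generic for higher derivative gravity \cite{TAB}. Well-posedness then depends on the lower order terms through the Levi conditions, which is the gap in \cite{Anderson,AC} pointed out by Kami\'nski \cite{Kaminski}. General covariance alone does not guarantee these conditions.

\begin{example}[A covariant equation that is linearly ill-posed]\label{ex}
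In dimension five take the Lagrangian
\[
\nabla_\lambda R_{\mu\nu}\nabla^\lambda R^{\mu\nu}+c\,R^{\mu\nu}R^{\alpha\beta}R_{\mu\rho\alpha\sigma}R_\nu{}^\rho{}_\beta{}^\sigma+c_1R+c_0 .
\]
For $c=0$ the equation is nondegenerate with $m=2$. The quartic term has weight $8=2m+4$. It contributes only terms of differential order four to an equation of order six, so it does not change the principal symbol. Nevertheless, for $c\ne0$ and suitable $c_0,c_1$, the product $\R\times S^2\times T^2$ is a solution whose linear perturbations with angular momentum $\ell$ grow like $\exp(\gamma\,\ell^{1/3}t)$, with $\gamma>0$. The computation is in Appendix~\ref{app}.
\end{example}

In order four and dimension four, well-posedness is due to G\"unther \cite{Guenther} for the Bach equation and to Noakes \cite{Noakes} for quadratic gravity. In arbitrary order there are two earlier results, and they are the closest to ours.

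Kami\'nski \cite{Kaminski} proved $C^\infty$ well-posedness of $H_{\mu\nu}=0$ in every even dimension. He obtains the Levi conditions from the Ricci tensor of the ambient metric, so the proof is tied to this one conformal gravity. A version in Sobolev spaces is indicated there without proof.

Figueras, Held and Kov\'acs \cite{FHK} proved well-posedness for effective theories to which a regularizing term is added. In our notation they assume $a=b$. They also assume that the rest of the equation can be written using only $\nabla^jW$ with $j\le m-1$, where $W$ is the Weyl tensor, and $\nabla^p\Box^q\Ric$ with $p+q\le m$ and $q\le m-2$. This can be arranged by taking the order of the regularizing term large enough, but for a given equation it is a restriction. For $m=2$ it excludes, for instance, the term $\nabla^2|W|^2$ in the variation of $R|W|^2$.

We show that, for equations of the form \eqref{eq:E}, neither an ambient metric nor these two assumptions are needed.

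\section{Summary of the results}

Let $\Sigma$ be a manifold of dimension $d-1$, oriented if $E$ contains the volume form. We identify it with $\{t=0\}\subset\R\times\Sigma$. \emph{Initial data} are the smooth $(2m+1)$-jet along $\Sigma$ of a Lorentzian metric for which $\Sigma$ is spacelike. They are subject to the constraints
\begin{equation}\label{eq:constraints}
E(N,\cdot)|_\Sigma=0,
\end{equation}
where $N$ is the unit normal pointing towards increasing $t$. The left side depends only on the jet, because the symbol of $E$ at $N$ takes values orthogonal to $N$. A \emph{development} is a smooth solution of $E=0$ near $\Sigma$ that has the given jet, up to a diffeomorphism fixing $\Sigma$ pointwise and preserving its sides.

Let $h$ and $K$ be the induced metric and the second fundamental form. Decomposing spacetime tensors with respect to $N$, we regard
\[
\mathcal D=\left(h,\ K,\ (\Box^qP,\nabla_N\Box^qP)_{0\le q<m}\right)
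\]
as a collection of tensor fields on $\Sigma$. For closed $\Sigma$ we measure it in
\[
\mathcal Y^s=H^s\times H^{s-1}\times\prod_{q=0}^{m-1}\left(H^{s-q-1}\times H^{s-q-2}\right).
\]

\begin{thm}\label{thm:main}
Let $d\ge4$ and $m\geq1$. Let $E$ be a natural, symmetric, divergence-free tensor of weight at most $2m+2$ with $ab\ne0$.
\begin{enumerate}
\item All initial data satisfying \eqref{eq:constraints} have a development. Any two developments of the same data are isometric near $\Sigma$, by a diffeomorphism fixing $\Sigma$.
\item In the gauge of Section~\ref{sec:gauge}, the development on the domain of dependence of an open set $U\subset\Sigma$ is determined by the data on $U$.
\item Let $\Sigma$ be closed, $s>m+\frac{d+1}2$ and $C>0$. There is $\tau>0$ such that all data satisfying \eqref{eq:constraints} and $\|\mathcal D\|_{\mathcal Y^s}+\|h^{-1}\|_{L^\infty}\le C$ have a development in this gauge on $[-\tau,\tau]\times\Sigma$. The map $\mathcal D\mapsto g$ extends continuously to the closure of these data in $\mathcal Y^s$, with values in $C([-\tau,\tau];H^s)\cap C^1([-\tau,\tau];H^{s-1})$.
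\end{enumerate}
\end{thm}

\begin{thm}\label{thm:conf}
Let $d\ge4$ be even, and let $E$ be a conformal gravity whose linearization at flat space is nonzero. All initial data satisfying \eqref{eq:constraints} have a development, which is unique near $\Sigma$ up to diffeomorphisms and conformal transformations. The data can be rescaled so that $R=O(t^{d-2})$. They then have a development with $R=0$, for which statements 2 and 3 of Theorem~\ref{thm:main} hold with $s>d-\frac12$.
\end{thm}

For $E=H$, Theorem~\ref{thm:conf} gives the main theorem of \cite{Kaminski} together with a Sobolev version of it. For $d\ge6$ it also applies to the action $\int(Q+I)$, where $Q$ is the $Q$-curvature and $I$ is any combination of complete contractions of $d/2$ Weyl tensors. In dimension six it covers the three-parameter family of conformal actions (see \cite{LPP}) whenever the invariant $W\Box W+\ldots$ is present. Theorem~\ref{thm:main} covers all Lagrangians \eqref{eq:L} with $\alpha\ne0$ and $d\alpha+4(d-1)\beta\ne0$. Neither the couplings nor the data have to be small.

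We now describe the method. Inverting $\Box$ gains one derivative. In an equation for $\Box^ku$, a term $\nabla^p\Box^qu$ is therefore harmless when $p+q\le k$. Consider a scalar term $T^{\mu_1\ldots\mu_p}\nabla_{\mu_1}\cdots\nabla_{\mu_p}\Box^qu$ with $T$ symmetric and trace-free. If $T$ is built from curvature and has weight $w$, then its boost weights are at most $w$, so $p\le w$. If the total weight $w+p+2q$ is at most $2k$, we get $p+q\le k$, which is the Levi condition.

For a tensor equation the free indices can spoil this count. We prove in Section~\ref{sec:boost} that for a symmetric two-tensor all the offending terms add up to a Hessian, modulo harmless ones. In Section~\ref{sec:hyp} this Hessian is absorbed by an auxiliary function $\psi$, which enters as a source in the wave gauge. The same count, applied to one-forms, shows that the gauge propagates. The conformal case is reduced to the nondegenerate one in Section~\ref{sec:conf}.

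The passage to a tower of wave equations follows \cite{Kaminski,FHK}, and the conformal gauge $R=0$ is that of \cite{AC}. Boost weights are standard in the algebraic classification of curvature \cite{CMPP}, and they were used to organize higher derivative equations near a horizon in \cite{HKR}. The main new ingredients are Propositions~\ref{prop:linear} and~\ref{prop:normal} and the gauge built on them.

\section{Graded hyperbolic systems}\label{sec:graded}

Let $u=(u_0,\ldots,u_m)$, $m\geq0$, where each $u_l$ is a collection of tensor fields on $\R\times\Sigma$. The \emph{level} of a derivative $\partial^\alpha u_j$ is $|\alpha|+j$. We call a system \emph{graded} if in local coordinates it reads
\begin{equation}\label{eq:graded}
g^{\mu\nu}(x,u_0)\,\partial_\mu\partial_\nu u_l=f_l,\qquad 0\le l\le m,
\end{equation}
where $g$ is Lorentzian and $f_l$ is a smooth function of $x$ and of derivatives of level at most $l+1$. These are systems with indices in the sense of Leray \cite{Leray}. The systems of \cite{Kaminski} are those in which at most second derivatives occur. We record the facts that we need.

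\begin{prop}\label{prop:graded}
Consider \eqref{eq:graded} with Cauchy data $(u,\partial_tu)$ for which $\Sigma$ is spacelike.
\begin{enumerate}
\item Smooth data have a smooth solution near $\Sigma$. On the domain of dependence of an open set $U\subset\Sigma$ it is determined by the data on $U$. Every smooth field that has the same data and satisfies \eqref{eq:graded} up to $O(t^\infty)$ has the same Taylor series at $\Sigma$.
\item If $\Sigma$ is closed and $s>m+\frac{d+1}2$, the system is locally well-posed in $X^s=\prod_l(H^{s-l}\times H^{s-l-1})$. The solution is continuous in time with values in $X^s$ and depends continuously on the data. The time of existence depends only on the norm of the data and on a compact set of admissible values of $u_0$. Smooth data give smooth solutions on the same interval.
\end{enumerate}
\end{prop}

\begin{proof}
If $f_l$ contains a derivative of $u_j$ that is of order at least two in $t$, then $j<l$, and we substitute the $j$-th equation solved for $\partial_t^2u_j$. This gives derivatives of $u_j$ of the same level and lower order in $t$, together with terms of lower level. After finitely many steps we have an equivalent graded system, with $g^{00}$ normalized to $-1$, in which the $f_l$ are of order at most one in $t$. The statement about Taylor series follows.

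Write $\|u\|_r$ for the $X^r$ norm of $(u,\partial_tu)$ at a fixed time. The arguments of $f_l$ are bounded in $H^{r-l-1}$ by $\|u\|_r$, and $s-l-1>(d-1)/2$. For $r\ge s$ and $r'\in\{s-1,s\}$, the Moser and product estimates give
\[
\|f_l(u)\|_{H^{r-l-1}}\le C(1+\|u\|_r),\qquad \|f_l(u)-f_l(v)\|_{H^{r'-l-1}}\le C\|u-v\|_{r'},
\]
where $C$ depends on the $X^s$ norms. In the same way,
\[
\|(g^{\mu\nu}(u_0)-g^{\mu\nu}(v_0))\partial_\mu\partial_\nu v_l\|_{H^{r'-l-1}}\le C\|u-v\|_{s-1}\|v\|_{r'+1}.
\]
The principal part is diagonal, and $\partial g$ and $\partial u_l$ are bounded. The energy estimate for the wave operator, applied to each $u_l$, thus gives for solutions $u,v$
\begin{align*}
\|u(t)\|_r&\le C\|u(0)\|_r+C\int_0^t(1+\|u\|_r),\\
\|(u-v)(t)\|_{r'}&\le C\|(u-v)(0)\|_{r'}+C\int_0^t\left(\|u-v\|_{r'}+\|u-v\|_{s-1}\|v\|_{r'+1}\right).
\end{align*}
These are the estimates on which the theory of quasilinear wave equations rests \cite{HKM,Taylor}, and they hold equally for the linear iteration scheme. The iterates are bounded in $X^s$ and contract in $X^{s-1}$ on a short interval. The first estimate with $r>s$ propagates smoothness. The second with $r'=s$, applied to mollified data as in \cite{BS}, gives continuity in time and in the data. This proves statement 2.

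For two smooth solutions let $\mathbf w$ collect all derivatives of their difference of level at most $m$. Differentiating \eqref{eq:graded} gives $|g^{\mu\nu}\partial_\mu\partial_\nu\mathbf w|\le C(|\mathbf w|+|\partial\mathbf w|)$ locally. If the data agree on $U$, the Cauchy data of $\mathbf w$ vanish there, so $\mathbf w=0$ on the domain of dependence by the local energy inequality. For general $\Sigma$ we localize the data to coordinate balls placed in a torus, apply statement 2, and patch the solutions by this uniqueness.
\end{proof}

\section{Boost weights and the Levi conditions}\label{sec:boost}

Let $\V$ be the Minkowski vector space. Modules and equivariant maps refer to the group $O(1,d-1)$, or to $SO(1,d-1)$ if the volume form is used. Equivariant maps are the same as linear combinations of contractions \cite{Weyl}, and they commute with $\nabla$.

Two null vectors with $\xi\cdot\bar\xi=1$ define a boost $\xi\mapsto\lambda\xi$, $\bar\xi\mapsto\lambda^{-1}\bar\xi$, which fixes their orthogonal complement. A module has \emph{boost order at most $w$} if the eigenvalues of the boost on it are among the $\lambda^i$ with $|i|\le w$. The modules $\V$ and $\Lambda^2\V$ have boost order one, and boost orders add under tensor products. In particular $\nabla^j\Rm$ takes values in a module of boost order at most its weight $j+2$.

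\subsection{The algebraic lemma}

We use four families of tensors depending on two vectors $\xi,e$:
\[
\sigma_p(\xi,e)=\xi^{\otimes p}\otimes e^{\otimes r}\quad(r=0,1,2),\qquad
\sigma_p(\xi,e)=\xi^{\otimes(p-2)}\otimes(\xi\wedge e)^{\otimes2}.
\]
They are the symbols of the derivatives of a function, a one-form, a symmetric tensor and the curvature. In each family let $\J_p$ be the span of the $\sigma_p(\xi,e)$, and let $\Jo_p\subset\J_p$ be the subspace of totally trace-free tensors. The metric is nondegenerate on both spaces, since their complexifications are the same as in Euclidean signature.

\begin{lm}\label{lm:boost}
Let $\mathcal W$ have boost order at most $w$, let $n\in\{0,1,2\}$, and let $\Phi\colon\mathcal W\otimes\Jo_p\to S^n\V$ be equivariant.
\begin{enumerate}
\item If $p>w+n$, then $\Phi=0$.
\item If $n=2$ and $p=w+2$, then $\Phi(T,Y)_{\mu\nu}=\Psi(T,Y_{\mu\nu\bullet})$ for an invariant bilinear form $\Psi$ on $\mathcal W\times\Jo_{p-2}$. Here $\mu,\nu$ are the first two indices of $Y$. In the curvature family with $p<4$ the conclusion is $\Phi=0$.
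\end{enumerate}
\end{lm}

\begin{proof}
We complexify, and take real parts at the end. Let $\mathcal I\subset\C[\xi,e]$ be the ideal generated by $\xi\cdot\xi$, $\xi\cdot e$ and $e\cdot e$, and let $\mathcal X\subset\C^{2d}$ be its zero set. At linearly independent pairs the three differentials are independent. The dependent pairs in $\mathcal X$ form a set of dimension $d<2d-3$, while every component of $\mathcal X$ has dimension at least $2d-3$. Hence independent pairs are dense, and $\mathcal X$ is a generically reduced complete intersection. It is therefore Cohen--Macaulay and $\mathcal I$ is radical \cite[Ch.~18]{Eisenbud}. The subset $\{\xi=0\}$ has codimension $d-2\ge2$ in $\mathcal X$, so regular functions extend across it \cite[Ex.~III.3.5]{Hartshorne}.

Let $\mathcal H$ be the space of polynomials annihilated by $\partial_\xi\cdot\partial_\xi$, $\partial_\xi\cdot\partial_e$ and $\partial_e\cdot\partial_e$. These operators are the adjoints of multiplication by the generators of $\mathcal I$ for the Fischer inner product, so $\C[\xi,e]=\mathcal H\oplus\mathcal I$. Both summands are invariant under the orthogonal group and under linear substitutions of the pair $(\xi,e)$.

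The tensors $\sigma_p(\xi,e)$ with $(\xi,e)\in\mathcal X$ are trace-free, and they span $\Jo_p$. Indeed, if $Y\in\Jo_p$ is orthogonal to all of them, then the polynomial $\langle Y,\sigma_p(\xi,e)\rangle$ lies in $\mathcal H\cap\mathcal I=0$, so $Y=0$.

For an independent pair in $\mathcal X$ choose a null $\bar\xi$ with $\bar\xi\cdot\xi=1$ and $\bar\xi\cdot e=0$. The corresponding boost multiplies $\sigma_p(\xi,e)$ by $\lambda^p$. Therefore $\Phi(T,\sigma_p(\xi,e))$ has only components of boost weight at least $p-w$. The largest boost weight in $S^n\V$ is $n$, which proves statement 1.

For $n=2$ the components of boost weight two are the multiples of $\xi\otimes\xi$. In the situation of statement 2 we thus have
\[
\Phi(T,\sigma_p(\xi,e))=\phi(T,\xi,e)\,\xi\otimes\xi
\]
on $\mathcal X\setminus\{\xi=0\}$, with a regular function $\phi$. It extends to $\mathcal X$ and has a unique representative in $\mathcal H$. By uniqueness this polynomial is linear in $T$, is invariant under the group, and has the degrees of $\sigma_{p-2}$ in $\xi$ and in $e$. In the first three families it is then a linear function of $\sigma_{p-2}(\xi,e)$.

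In the curvature family $\sigma_p$, and hence $\phi$, is also invariant under $e\mapsto e+c\xi$. Polynomials with this invariance are polynomials in $\xi$ and $\xi\wedge e$, by the first fundamental theorem for semi-invariants of $SL_2$ \cite{Weyl}. So $\phi$ is again a linear function of $\sigma_{p-2}$, and it vanishes if $p<4$.

In all cases this defines $\Psi$. Since $\sigma_p=\xi\otimes\xi\otimes\sigma_{p-2}$, the asserted formula holds on a spanning set of $\Jo_p$.
\end{proof}

\subsection{Linear operators}

Let $g$ be a fixed smooth metric, and let $u$ be a function or a one-form. We say that a linear operator has \emph{weight at most $M$} if it is a finite sum of terms $\Phi(T,\nabla^ju)$ with $w+j\le M$. Here $\Phi$ is equivariant, and $T$ is any smooth tensor field with values in a module of boost order at most $w$. The \emph{order} is the largest $j$ that occurs. Composition with $\nabla$ raises the weight and the order by at most one. Commuting two derivatives produces terms with the same bound on the weight and with lower order.

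\begin{lm}\label{lm:linear}
Let $L$ take values in $n$-forms, $n\in\{0,1\}$, and have weight at most $2k+1-n$. Then $L$ can be rewritten, without raising the order, as a sum of terms
\[
\Phi(T,\nabla^p\Box^qu)\quad\text{and}\quad\Phi(T,\nabla^p\Box^q\dv u),\qquad p+q\le k,
\]
the second kind occurring only for one-forms. The new coefficients are products of the old ones with natural tensors.
\end{lm}

\begin{proof}
Consider a term $\Phi(T,B)$, where $B=\nabla^p\Box^qu$ or $B=\nabla^p\Box^q\dv u$ has order $j$. We use induction on $j$, and for fixed $j$ on the number of indices of $B$. Up to commutators, $B$ takes values in $\J_p$ and each of its traces is an expression of the same kind with fewer indices. We may therefore replace $B$ by its projection onto $\Jo_p$. By Lemma~\ref{lm:boost} the term then vanishes unless $p\le w+n$. In that case $2(p+q)\le j+w+n\le2k+1$, so $p+q\le k$.
\end{proof}

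\begin{prop}\label{prop:linear}
Let $L=\Box^k+L'$, where $L'$ has weight at most $2k$ and order less than $2k$. Let $\Sigma$ be spacelike.
\begin{enumerate}
\item On functions, $Lu=0$ is equivalent to a linear graded system for $u_q=\Box^qu$, $0\le q<k$. In particular, a solution with $u=O(t^{2k})$ vanishes on the domain of dependence of $\Sigma$.
\item On one-forms, a solution of $Lu=0$ with $u=O(t^\infty)$ vanishes on the domain of dependence of $\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lm:linear} to $L'$. Only $q<k$ occurs, because the order is less than $2k$. This gives statement 1.

For one-forms put $u_q=(\Box^qu,\Box^q\dv u)$ for $q<k$. The equation $Lu=0$ expresses $\Box^ku$ through derivatives of the $u_q$ of level at most $k$. Next,
\[
0=\dv Lu=\Box^k\dv u+L''u,
\]
where $L''$ is scalar valued, of weight at most $2k+1$ and of order at most $2k$. Lemma~\ref{lm:linear} applies with $n=0$. The only resulting term with $q=k$ is $\Box^ku$, which we have already expressed. So $(u_q)$ solves a linear homogeneous graded system with zero data, and Proposition~\ref{prop:graded} applies.
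\end{proof}

\subsection{The normal form of a natural tensor}

Let $\psi$ be an arbitrary function, and put
\[
\hat S=P-\nabla^2\psi .
\]
We call the following tensors \emph{blocks}, and we call $p$ the \emph{length} of the block.
\[
\begin{array}{l|c|c}
\text{block}&\text{weight}&\text{level}\\ \hline
\nabla^{p-2}\Rm,\quad p\ge2&p&p\\
\nabla^p\Box^q\hat S,\quad\nabla^p\Box^q\tr\hat S&p+2q+2&p+q+1\\
\nabla^p\Box^q\psi,\quad p+q\ge1&p+2q&p+q
\end{array}
\]
In every case
\begin{equation}\label{eq:level}
2\,\text{level}=\text{weight}+\text{length},\qquad\text{level}\le\text{weight}.
\end{equation}
A block takes values in a module of boost order at most its weight. Its covariant derivative is a block whose weight and level are larger by one.

A \emph{monomial} is an equivariant multilinear function of blocks. Its \emph{degree} is the number of blocks, its weight is the sum of their weights, and its level is the maximum of their levels. For a block $B$ of length $p$, let $\mathring B$ be its orthogonal projection onto the corresponding space $\Jo_p$.

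\begin{lm}\label{lm:blocks}
The difference $B-\mathring B$ is a sum of monomials with the same weight as $B$. Each of them has degree at least two, or is linear in a block with fewer indices than $B$.
\end{lm}

\begin{proof}
We compute modulo monomials of the same weight and of degree at least two. Covariant derivatives then commute, so the blocks formed from $\hat S$ and $\psi$ take values in $\J_p$. The same is true of $\nabla^{p-2}\Rm$. Indeed, at the origin of normal coordinates its part linear in $\partial^pg$ lies in $\J_p$. The rest is at least quadratic in lower derivatives of $g$, and these are natural tensors \cite{Epstein}.

An element of $\J_p$ differs from its projection onto $\Jo_p$ by an equivariant function of its traces. It remains to examine the traces of blocks. By the Bianchi identities, those of $\nabla^{p-2}\Rm$ are linear in $\nabla^{p-2}\Ric$, and
\[
\Ric=(d-2)(\hat S+\nabla^2\psi)+(\tr\hat S+\Box\psi)g .
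\]
In the other blocks, a trace over two derivatives increases $q$, and a trace over the indices of $\hat S$ gives $\tr\hat S$. A mixed trace is reduced by $\dv\hat S=\nabla\tr\hat S-\Ric(\nabla\psi,\cdot)$. In each case we obtain blocks of the same weight with fewer indices.
\end{proof}

\begin{prop}\label{prop:normal}
Let $k\ge2$, and let $A$ be a monomial of weight at most $2k$ with values in symmetric two-tensors. Then, identically in $g$ and $\psi$,
\[
A=G+\nabla^2F,
\]
where $G$ is a sum of monomials of level at most $k$, and $F$ is a sum of scalar monomials of level at most $k-1$. The monomials of $G$ have the weight of $A$. The function $F$ is zero unless $A$ has weight $2k$, in which case its monomials have weight $2k-2$. All these monomials have at least the degree of $A$.
\end{prop}

\begin{proof}
Fix the weight. We use downward induction on the degree, which is bounded by the weight. For fixed degree we use induction on the total number of indices of the blocks. Write $\sim$ for equality modulo monomials covered by the induction hypothesis. By Lemma~\ref{lm:blocks}, replacing a block $B$ by $\mathring B$ does not change a monomial modulo $\sim$.

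Suppose that $A$ contains a block $B$ of level at least $k+1$, since otherwise there is nothing to prove. Let $w_1$ and $p$ be its weight and length. Let $T$ be the tensor product of the projections of the other blocks, and let $w$ be their total weight. Then $A\sim\Phi(T,\mathring B)$. From \eqref{eq:level} and $w+w_1\le2k$ we obtain
\[
w_1\ge k+1,\qquad w\le k-1,\qquad p\ge2k+2-w_1\ge w+2 .
\]
By Lemma~\ref{lm:boost}, $\Phi(T,\mathring B)$ vanishes unless $p=w+2$. In that case $A$ has weight $2k$ and $B$ has level $k+1$. Moreover, unless the term vanishes, $B=\nabla^2B'$ for a block $B'$ of level $k-1$, and
\begin{equation}\label{eq:bad}
A_{\mu\nu}\sim\Psi(T,\mathring B_{\mu\nu\bullet})\sim\Psi(T,\nabla_{(\mu}\nabla_{\nu)}\mathring B').
\end{equation}
The second step is Lemma~\ref{lm:blocks} again: the two expressions are the values at $\mathring B$ and at $B$ of one equivariant map, which projects the indices $\bullet$ onto $\Jo_{p-2}$ before applying $\Psi$.

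The scalar $\Psi(T,\mathring B')$ has weight $2k-2$ and level $k-1$. By the Leibniz rule, the right side of \eqref{eq:bad} equals
\[
\nabla_\mu\nabla_\nu\Psi(T,\mathring B')-2\Psi(\nabla_{(\mu}T,\nabla_{\nu)}\mathring B')-\Psi(\nabla_{(\mu}\nabla_{\nu)}T,\mathring B').
\]
The second term has level at most $k$. So has the third, unless $T$ contains a block of level $k-1$.

In this remaining case $T$ consists of a single block of weight and level $k-1$. Then $p=w_1=k+1$, so $B'$ also has weight and level $k-1$. Each of $T$ and $\mathring B'$ is therefore the projection of $\nabla^{k-1}\psi$ or of $\nabla^{k-3}\Rm$. The complexified modules containing these two projections are irreducible, with highest weights $(k-1,0,\ldots)$ and $(k-1,2,0,\ldots)$ \cite{Weyl}. The exception is $d=4$, where the second is the sum of the two modules with highest weights $(k-1,\pm2)$. All these irreducible modules are pairwise inequivalent, and each carries a nondegenerate invariant symmetric form. By Schur's lemma, either $\Psi=0$, or $T=\mathring B'$ and $\Psi$ is symmetric. In the latter case the right side of \eqref{eq:bad} is
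\[
\tfrac12\nabla_\mu\nabla_\nu\Psi(T,T)-\Psi(\nabla_\mu T,\nabla_\nu T),
\]
which has the required form.
\end{proof}

\section{Hyperbolicity of the nondegenerate equations}\label{sec:hyp}

\subsection{The reduced system}

We normalize $a=1$ and put $E'=E-\frac1{d-1}g\tr E$. Then $E=E'-g\tr E'$, so $E'=0$ is equivalent to $E=0$. The divergence identity becomes
\begin{equation}\label{eq:bianchi}
\mathcal B E'=0,\qquad\text{where}\quad\mathcal BY:=\dv Y-\nabla\tr Y .
\end{equation}
By \eqref{eq:E}, $E'=\Box^mP+(b-1)\nabla^2\Box^{m-1}J$ up to subordinate terms. We substitute $P=\hat S+\nabla^2\psi$ in the two displayed terms, and commute $\Box^m$ with $\nabla^2$. To the commutator and to the subordinate terms we apply Proposition~\ref{prop:normal} with $k=m+1$. The result is the identity
\begin{equation}\label{eq:split}
E'=\mathcal E(\hat S,\psi)+\nabla^2\mathcal K(\hat S,\psi),
\end{equation}
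valid for all $g$ and $\psi$, where
\begin{align*}
\mathcal E(S,\psi)&=\Box^mS+G(S,\psi),\\
\mathcal K(S,\psi)&=b\,\Box^m\psi+(b-1)\Box^{m-1}\tr S+F(S,\psi).
\end{align*}
We fix the expressions $F$ and $G$ once and for all, and evaluate them on an arbitrary symmetric tensor $S$ in place of $\hat S$. They have the following properties.
\begin{itemize}
\item $G$ has level at most $m+1$ and weight at most $2m+2$. Each of its blocks has weight at most $2m+1$. Hence it contains $\Box^qS$ only for $q\le m-1$, and $\Box^q\psi$ only for $q\le m$.
\item $F$ has level at most $m$, weight $2m$ and degree at least two. Each of its blocks has weight at most $2m-1$. Hence it contains $\Box^qS$ only for $q\le m-2$, and $\Box^q\psi$ only for $q\le m-1$.
\end{itemize}

Fix a Riemannian metric on $\Sigma$, and let $\bar\Gamma$ be the connection of the product metric on $\R\times\Sigma$. Define
\[
V_\mu=g_{\mu\nu}g^{\alpha\beta}(\Gamma^\nu_{\alpha\beta}-\bar\Gamma^\nu_{\alpha\beta}),\qquad Z_\mu=V_\mu-(d-2)\nabla_\mu\psi .
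\]
Our gauge conditions are $Z=0$ and $\mathcal K=0$. The \emph{reduced system} for independent unknowns $g,S,\psi$ is
\begin{equation}\label{eq:reduced}
\begin{gathered}
R_{\mu\nu}-\nabla_{(\mu}V_{\nu)}=(d-2)S_{\mu\nu}+(\tr S+\Box\psi)g_{\mu\nu},\\
\mathcal E(S,\psi)=0,\qquad\mathcal K(S,\psi)=0 .
\end{gathered}
\end{equation}

\begin{lm}\label{lm:reduced}
Put $S_q=\Box^qS$ and $\psi_q=\Box^q\psi$. The system \eqref{eq:reduced} is equivalent to a graded system for
\[
u_0=(g,\psi_0),\qquad u_l=(S_{l-1},\psi_l)\quad(0<l<m),\qquad u_m=S_{m-1}.
\]
\end{lm}

\begin{proof}
In coordinates, a block of level $l$ is a function of derivatives of level at most $l$ in the sense of Section~\ref{sec:graded}. Since $b\ne0$, the equation $\mathcal K=0$ reads
\[
\Box\psi_{m-1}=-b^{-1}\left((b-1)\tr S_{m-1}+F\right),
\]
and its right side has level at most $m$. We substitute this expression for $\Box^m\psi$ in the other two equations. Then $\mathcal E=0$ reads $\Box S_{m-1}=-G$, with right side of level at most $m+1$. The left side of the first equation is $-\frac12g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}$ plus a function of $x,g,\partial g$ (see \cite{CB}), and its right side has level at most one. We add the equations $\Box S_q=S_{q+1}$ and $\Box\psi_q=\psi_{q+1}$ for $q\le m-2$.

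Finally, $\Box\psi_q-g^{\alpha\beta}\partial_\alpha\partial_\beta\psi_q$ has level at most $q+1$. The analogous difference for $S_q$ contains $\partial S_q$ and $\partial^2g$, and so has level at most $q+2$. All equations are therefore of the form \eqref{eq:graded}.
\end{proof}

\subsection{Propagation of the gauge}

\begin{lm}\label{lm:propagation}
Let $(g,S,\psi)$ be a smooth solution of \eqref{eq:reduced} with $Z=O(t^\infty)$. Then $Z=0$ and $E(g)=0$ on the domain of dependence of $\Sigma$.
\end{lm}

\begin{proof}
The first equation of \eqref{eq:reduced} is equivalent to
\[
\hat S=S+\mathcal PZ,\qquad(\mathcal PZ)_{\mu\nu}:=\frac1{d-2}\left(\nabla_{(\mu}Z_{\nu)}-\frac{\dv Z}{2(d-1)}\,g_{\mu\nu}\right).
\]
We subtract $\mathcal E(S,\psi)+\nabla^2\mathcal K(S,\psi)=0$ from \eqref{eq:split} and obtain
\begin{equation}\label{eq:EZ}
E'=\Box^m\mathcal PZ+(b-1)\nabla^2\Box^{m-1}\tr\mathcal PZ+L_1Z,
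\end{equation}
where
\[
L_1Z=G(\hat S,\psi)-G(S,\psi)+\nabla^2\left(F(\hat S,\psi)-F(S,\psi)\right).
\]
Expand these differences one block at a time. In each resulting term, one block of some weight $w_1$ is replaced by a derivative of $Z$ of order $w_1-1$. The other blocks are smooth tensor fields of boost order at most their weight, and we regard them as the coefficient. By the properties of $F$ and $G$, the linear operator $L_1$ has weight at most $2m+1$ and order at most $2m$.

A direct computation gives
\[
\mathcal B\mathcal PZ=\frac1{2(d-2)}\left(\Box Z+\Ric(Z,\cdot)\right),\qquad\mathcal B\nabla^2v=\Ric(\nabla v,\cdot)
\]
for every function $v$. Applying $\mathcal B$ to \eqref{eq:EZ} and using \eqref{eq:bianchi}, we find
\[
\Box^{m+1}Z+L_2Z=0,
\]
where $L_2$ has weight at most $2m+2$ and order at most $2m+1$. Proposition~\ref{prop:linear} with $k=m+1$ gives $Z=0$. Then $E'=0$ by \eqref{eq:EZ}.
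\end{proof}

\subsection{Gauge fixing conditions}\label{sec:gauge}

In this subsection $g$ is any smooth metric for which $\Sigma$ is spacelike. It need not solve a field equation.

\begin{lm}\label{lm:gauge}
Near $\Sigma$ there is a function $\psi=O(t^{2m})$ with $\mathcal K(\hat S,\psi)=0$. After a diffeomorphism fixing $\Sigma$ we have in addition $Z=0$ near $\Sigma$, and $g=-dt^2+h$ at the points of $\Sigma$.
\end{lm}

\begin{proof}
Since $\tr\hat S=J-\Box\psi$, the equation for $\psi$ is
\begin{equation}\label{eq:psi}
\Box^m\psi=(1-b)\Box^{m-1}J-F(P-\nabla^2\psi,\psi).
\end{equation}
Expand the last term into monomials in curvature and in the $\nabla^j\psi$. They have weight $2m$, and $j<2m$. Such a monomial contains at most one factor $\nabla^j\psi$ with $j>m$. If there is one, we regard the other factors as a coefficient and apply Lemma~\ref{lm:linear} with $k=m$. This does not differentiate the coefficient. Thus \eqref{eq:psi} becomes a graded system for $\psi_0,\ldots,\psi_{m-1}$, which we solve with zero data.

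Next we solve the semilinear wave map equation
\[
\tr_g\nabla d\varphi=-(d-2)\,d\varphi(\nabla\psi),\qquad\varphi|_\Sigma=\mathrm{id},\qquad d\varphi(N)=\partial_t,
\]
for a map $\varphi$ into $\R\times\Sigma$ with the connection $\bar\Gamma$. It is a diffeomorphism near $\Sigma$. After pushing $g$ and $\psi$ forward by $\varphi$, the identity map satisfies this equation, which says that $Z=0$.
\end{proof}

In this gauge $(g,\hat S,\psi)$ satisfies the first and third equations of \eqref{eq:reduced}, and $\mathcal E(\hat S,\psi)=E'$ by \eqref{eq:split}.

\begin{lm}\label{lm:data}
In this gauge the Cauchy data of $u$, formed with $S=\hat S$, are local functions of $\mathcal D$. For closed $\Sigma$ and $s>m+\frac{d+1}2$, they depend continuously in $X^s$ on $\mathcal D\in\mathcal Y^s$. They are bounded in terms of $\|\mathcal D\|_{\mathcal Y^s}+\|h^{-1}\|_{L^\infty}$.
\end{lm}

\begin{proof}
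On $\Sigma$ we have $g=-dt^2+h$ and $\partial_tg_{ij}=2K_{ij}$. The condition $V|_\Sigma=0$ determines $\partial_tg_{0\mu}$ from $h$, $\partial h$ and $K$. Since $\psi=O(t^{2m})$, the data of $\psi_q$ vanish for $q\le m-1$, and the data of $S_q$ equal those of $\Box^qP$ for $q\le m-2$. This gives the data of $u_0,\ldots,u_{m-1}$, in the required spaces.

It remains to treat $u_m=\Box^{m-1}P-\Box^{m-1}\nabla^2\psi$. The function $F$ has level at most $m$ and does not contain $u_m$. Eliminate its higher time derivatives as in the proof of Proposition~\ref{prop:graded}. This uses only the equations for $u_0,\ldots,u_{m-1}$, which hold in our gauge, and new variables enter only at a lower level. Hence $F|_\Sigma\in H^{s-m}$ is a function of the data already found. In the same way $\partial_tF|_\Sigma\in H^{s-m-1}$ is a function of these data and of $u_m|_\Sigma$.

Write $\psi=t^{2m}\chi_0+t^{2m+1}\chi_1+O(t^{2m+2})$. Equation \eqref{eq:psi} on $\Sigma$ determines $\chi_0\in H^{s-m}$, and hence $u_m|_\Sigma$. Its time derivative then determines $\chi_1\in H^{s-m-1}$. Finally, $\partial_t\Box^{m-1}\nabla^2\psi|_\Sigma$ is linear in $\chi_1,\chi_0,\partial\chi_0$, with coefficients depending on $g$ and $\partial g$. This gives $\partial_tu_m|_\Sigma\in H^{s-m-1}$. All the spaces used are algebras, so every step is continuous and bounded.
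\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Uniqueness.} Put two developments of the same data into the gauge of Lemma~\ref{lm:gauge}. Both then solve \eqref{eq:reduced}, and by Lemma~\ref{lm:data} they have the same Cauchy data. They agree near $\Sigma$ by Lemma~\ref{lm:reduced} and Proposition~\ref{prop:graded}. The same argument, applied to an open set $U\subset\Sigma$, gives statement 2.

\emph{Existence.} We first construct a formal solution. Extend the given jet to a smooth metric, and write it as $-dt^2+h_t$ in Gaussian coordinates. In the tangential components $E_{ij}$, the coefficient of $\partial_t^{2m+2}h_t$ is the symbol of $E$ at $dt$, acting on tangential tensors. It is invertible because $ab\ne0$. We can therefore change the Taylor coefficients of $h_t$ of order at least $2m+2$, one after another, so that $E_{ij}=O(t^\infty)$. Borel's lemma gives a smooth metric $g_*$ with this Taylor series.

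The identity $\dv E=0$ expresses $\partial_tE_{0\mu}$ linearly through the components of $E$ and their tangential derivatives. Together with \eqref{eq:constraints} it gives $E_{0\mu}=O(t^\infty)$ by induction. Thus $E(g_*)=O(t^\infty)$.

Put $g_*$ into the gauge of Lemma~\ref{lm:gauge}. The resulting fields $(g_*,\hat S_*,\psi_*)$ satisfy $Z=0$, and they solve \eqref{eq:reduced} up to $O(t^\infty)$. Let $(g,S,\psi)$ be the solution of the graded system with the same Cauchy data. By Proposition~\ref{prop:graded} it has the same Taylor series at $\Sigma$. Hence $g$ has the required jet and $Z=O(t^\infty)$. Lemma~\ref{lm:propagation} gives $E(g)=0$.

\emph{Dependence on the data.} Let $\Sigma$ be closed. By Lemma~\ref{lm:data} and Proposition~\ref{prop:graded}, the solution of \eqref{eq:reduced} exists on an interval $[-\tau,\tau]$ that depends only on $C$, and it depends continuously on $\mathcal D$ in the stated norms. The slices $t=\mathrm{const}$ are compact and spacelike, so the whole slab lies in the domain of dependence of $\Sigma$. Lemma~\ref{lm:propagation} therefore applies on all of it. \qed

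\begin{remark}
The norm that is propagated without loss is that of $X^s$. It controls $g$ in $H^s$ and $P-\nabla^2\psi$ in $H^{s-1}$. We do not assert that $P$ itself stays bounded in $H^{s-1}$.
\end{remark}

\begin{remark}\label{rem:extra}
Theorem~\ref{thm:main} remains true if the divergence-free tensor $E$ also contains monomials of arbitrary weight that involve only the $\nabla^j\Rm$ with $j\le m-1$. Such monomials have level at most $m+1$ and can be included in $G$ as they stand. They do not contain $S$, so they cancel in $L_1$. The hypothesis of \cite{FHK} admits some further terms of high weight, which we do not consider. The quartic term in Example~\ref{ex} contributes monomials of weight $2m+4$ with $j=m$.
\end{remark}

\section{Conformally invariant equations}\label{sec:conf}

\begin{proof}[Proof of Theorem~\ref{thm:conf}]
Here $m=d/2-1$, $a\ne0$ and $b=0$. Let $\Theta$ be the variation of $\frac12\int R\,\Box^{m-1}R$ with respect to the inverse metric. It is natural and divergence-free, and
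\[
\Theta=(g\Box-\nabla^2+\Ric)\Box^{m-1}R+\ldots,
\]
where the omitted terms have weight $2m+2$ and are quadratic in $R$ and its derivatives. In particular $\Theta=0$ on every open set where $R=0$. The tensor $E+\Theta$ has the same $a$ as $E$ and has $b=-2(d-1)$. So Theorem~\ref{thm:main} applies to it.

Any metric can be rescaled near $\Sigma$ to $v^{4/(d-2)}g$ with vanishing scalar curvature. It suffices to solve
\begin{equation}\label{eq:yamabe}
\Box v=\frac{d-2}{4(d-1)}Rv,\qquad v|_\Sigma=1,\qquad Nv|_\Sigma=0 .
\end{equation}
The $(2m+1)$-jet of $v$ along $\Sigma$ depends only on that of $g$. We apply this to an extension of the given data. The rescaled jet has $R=O(t^{2m})$. It satisfies the constraints of $E$ by conformal covariance, and hence also those of $E+\Theta$.

Let $g$ be its development for the equation $E+\Theta=0$. Since $\tr E=0$, we have
\[
0=\tr\Theta=(d-1)\left(\Box^mR+L'R\right).
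\]
Here, in each quadratic term, we regard one of the two factors as a coefficient. The operator $L'$ then has weight at most $2m$ and order at most $2m-2$. Since $R=O(t^{2m})$, Proposition~\ref{prop:linear} gives $R=0$ on the domain of dependence of $\Sigma$. Thus $\Theta=0$ and $E=0$. Undoing the rescaling gives a development of the original data.

Conversely, take two developments of the same data, and rescale each by its own solution of \eqref{eq:yamabe}. The rescaled metrics solve $E+\Theta=0$ and have the same data, so they are isometric near $\Sigma$. The remaining assertions are statements 2 and 3 of Theorem~\ref{thm:main} for $E+\Theta$, where $m+\frac{d+1}2=d-\frac12$.
\end{proof}

\section{Summary}

The well-posedness of the obstruction equation is an instance of a general fact. When no term of a natural gravitational equation has more derivatives than its leading linear terms, Lorentz invariance forces the Levi conditions up to a Hessian, and the Hessian can be absorbed in the gauge. This gives a well-posed Cauchy problem for all nondegenerate equations, and for all conformal gravities with nonzero linearization. By Example~\ref{ex}, two additional derivatives can already make the linearized problem ill-posed.

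We have not treated equations with $a=0$, or equations with $b=0$ that are not conformally invariant. The Sobolev exponent is the one given by the energy method, and we do not claim that it is optimal. The results are local in time and say nothing about the long time effect of the ghost modes of these theories.

\appendix
\section{The ill-posed example}\label{app}

Let $g_3$ be the product metric on $\R\times S^2$, with the unit sphere. Consider
\[
g_u=g_3+e^{2u}dy_1^2+e^{-2u}dy_2^2
\]
on $\R\times S^2\times T^2$, where $u$ is a function on $\R\times S^2$ and the torus is square. The background $u=0$ is locally $\R^{1,2}\times S^2$. By symmetry, every natural symmetric two-tensor on it is a constant combination of the metrics of the two factors. The metric and the Einstein tensor span these combinations. For every $c$ we can therefore choose $c_0,c_1$ so that the background is a solution.

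The perturbations $u\,(dy_1^2-dy_2^2)$ are exactly those that are independent of $y$, even under the reflections $y_i\mapsto-y_i$, and odd under $y_1\leftrightarrow y_2$. The linearized operator preserves this class. Its restriction to the class is obtained from the quadratic part of the action of $g_u$.

The volume form does not depend on $u$. Let $i,j$ refer to $g_3$, and let $1,2$ refer to unit vectors along the torus. Apart from the curvature of $g_3$, the nonzero components of the curvature are
\begin{gather*}
R_{i1j1}=-\nabla_i\nabla_ju-u_iu_j,\qquad R_{i2j2}=\nabla_i\nabla_ju-u_iu_j,\qquad R_{1212}=u^iu_i,
\end{gather*}
and the Ricci tensor is
\[
R_{ij}=R_{ij}(g_3)-2u_iu_j,\qquad R_{11}=-R_{22}=-\Box u .
\]
Let $D$ and $\Delta$ be the connection and the Laplacian of the sphere. The quadratic part of the Lagrangian is
\[
2\,\nabla^i\Box u\,\nabla_i\Box u+2c\,|D^2u|^2
\]
plus a constant combination of $(\partial_tu)^2$ and $|Du|^2$. The linearized equation is therefore
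\[
\Box^3u=c\,\Delta^2u+c_2\,\partial_t^2u+c_3\,\Delta u
\]
for some constants $c_2,c_3$.

Take $u=e^{-i\omega t}Y_\ell$, where $Y_\ell$ is a spherical harmonic, and put $\lambda=\ell(\ell+1)$ and $z=\omega^2-\lambda$. Then
\[
z^3+c_2z=c\lambda^2-(c_2+c_3)\lambda .
\]
For $c\ne0$ and $\lambda\to\infty$, the three roots are asymptotic to the three cube roots of $c\lambda^2$. Two of them have imaginary parts of size $\lambda^{2/3}$. Hence there are frequencies $\omega=\pm\sqrt{\lambda+z}$ with $\operatorname{Im}\omega\ge\gamma\,\ell^{1/3}$ for some $\gamma>0$.

These modes are not pure gauge. They have $\delta R_{11}=-zu\ne0$, whereas this component of every Lie derivative of the background Ricci tensor vanishes. Their initial jets grow only polynomially in $\ell$. The linearized problem thus admits no estimate with a finite loss of derivatives on any time interval.

\end{document}
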